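\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Om}{\Omega}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ssa}{\mathsf a}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\KL}{\operatorname{KL}}

\title{\sc Unavoidable subprojections in large finite set systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a set system $k$-free if it has no star, costar or chain of order $k$ as a trace. We prove that a $k$-free system on $n$ points has at most $(2+\log(1+n/k))^{Ck}$ members, where $C$ is an absolute constant. This replaces the ratio $n/k$ in the Sauer--Shelah bound by its logarithm. It also strengthens the bound $k^{O(k)}$, which was conjectured by Balogh and Bollob\'as and recently proved by Hanneke and Shaeiri. Thus any $N$ subsets of an $n$-set contain one of the three patterns with order at least $c\log N/\log\log n$, which is best possible up to the factor $\log\log n$. The proof constructs finite versions of the configurations that Choi, Ghandehari and Pham found in union-closed systems of infinite breadth.
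\end{abstract}

\section{Introduction}

\subsection{Initial definitions}

Let $\Om$ be a finite set. We regard the members of a set system $\cS\subseteq\cP(\Om)$ as functions $\Om\to\{0,1\}$. Following \cite{CGP}, a system $\cT$ on $\Gamma\subseteq\Om$ is a \emph{subprojection} of $\cS$ if each member of $\cT$ is the restriction of a member of $\cS$. If $\cP(\Gamma)$ is a subprojection, then $\cS$ \emph{shatters} $\Gamma$. The \emph{VC-dimension} of $\cS$ is the largest size of a shattered set.

Choi, Ghandehari and Pham \cite{CGP} proved that every union-closed system of infinite breadth has one of three explicit subprojections. We ask how large a subprojection of this kind is forced in an arbitrary finite system, given only the number of its members and the size of its ground set.

\begin{dfn}[Four configurations]\label{d:conf}
Let $\cE=(E_1,\dots,E_r)$ be a sequence of pairwise disjoint finite sets and let $\alpha,\beta\in\{0,1\}$. The system $\cT_{\alpha\beta}(\cE)$ consists of all functions $E_1\cup\dots\cup E_r\to\{0,1\}$ which, for some $i$, equal $\alpha$ on $\bigcup_{j<i}E_j$ and equal $\beta$ on $\bigcup_{j>i}E_j$. Its \emph{order} is $\sum_i|E_i|$.
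\end{dfn}

The systems $\cT_{10}$, $\cT_{01}$ and $\cT_{11}$ are finite forms of $\cT_{\max}$, $\cT_{\min}$ and $\cT_{\rm ort}$ from \cite{CGP}. The fourth is not needed for union-closed systems, since it generates the whole powerset under unions. Taking the blocks to be singletons leads to three classical patterns.

\begin{dfn}
Distinct points $\gm_1,\dots,\gm_k$ and members $\ssa_1,\dots,\ssa_k$ of $\cS$ form
\begin{itemize}
\item a \emph{$k$-star} if $\ssa_i(\gm_j)=1$ exactly when $i=j$;
\item a \emph{$k$-costar} if $\ssa_i(\gm_j)=1$ exactly when $i\ne j$;
\item a \emph{$k$-chain} if $\ssa_i(\gm_j)=1$ exactly when $j\le i$.
\end{itemize}
We call $\cS$ \emph{$k$-free} if it has none of these.
\end{dfn}

Each configuration of order $k$ contains one of these patterns, and each pattern contains a configuration of order $k-1$. A $k$-free system has VC-dimension less than $k$.

\subsection{Statement of the main result}

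All logarithms are natural.

\begin{thm}[Main result]\label{t:main}
There is an absolute constant $C$ such that every $k$-free set system $\cS$ on $n$ points satisfies
\begin{equation}\label{eq:main}
|\cS|\le\bigl(2+\log(1+n/k)\bigr)^{Ck}.
\end{equation}
More precisely, suppose that $\cS$ has VC-dimension at most $d$, where $1\le d\le k$, and put $w=2+\log(1+n/d)$. Then
\begin{equation}\label{eq:refined}
|\cS|\le \exp\bigl(Cd\,\log(2k/d)\,\log(kw/d)\bigr).
\end{equation}
\end{thm}

Inequality \eqref{eq:main} is the case $d=k$ of \eqref{eq:refined}. It implies that $N\ge2$ sets on $n\geq 16$ points always contain a star, costar or chain of order at least $c\log N/\log\log n$. One cannot ask for more than $\lceil\log_2N\rceil$, since the sets may all lie inside a set of that size.

The theorem has consequences in which the size of the ground set does not appear.

\begin{cor}\label{c:main}
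Let $k\ge2$ and let $\cS$ be $k$-free, on a ground set of any size.
\begin{enumerate}
\item[(i)] $|\cS|\le k^{O(k)}$.
\item[(ii)] Suppose that, for some probability measure, any two members of $\cS$ differ on a set of measure at least $\eps$, where $0<\eps\le1$. Then $|\cS|\le(2+\log(1/\eps))^{O(k)}$.
\item[(iii)] Suppose that the dual system, in which points and members exchange roles, has VC-dimension at most $d^*\ge1$. Then $|\cS|\le(d^*\log 3k)^{O(k)}$.
\end{enumerate}
\end{cor}

Part (i) is due to Hanneke and Shaeiri \cite{HS}, and we obtain a different proof of it. We do not decide whether $|\cS|\le 2^{O(k)}$ always holds. For unrestricted $n$ our argument gives only (i).

\subsection{Some context and connections}

\paragraph{Unavoidable traces.}
Balogh and Bollob\'as \cite{BB} bounded the size of a $k$-free system by a doubly exponential function of $k$, and conjectured the bound $k^{O(k)}$. Anstee and Lu \cite{AL} obtained $2^{O(k^2)}$. Hons \cite{Hons} obtained a polynomial bound when the VC-dimension is fixed. Hanneke and Shaeiri \cite[Theorem~1]{HS} then proved a bound which, in our terms, reads
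\begin{equation}\label{eq:HS}
|\cS|\le(3k)^{O(d)}\quad\text{for every finite $k$-free system of VC-dimension $d$}.
\end{equation}
This settled the conjecture. We use \eqref{eq:HS} only in Corollary~\ref{c:main}(iii).

\paragraph{The Sauer--Shelah lemma.}
A system of VC-dimension at most $d$ on $n\ge d$ points has at most $\sum_{i\le d}\binom ni\le(en/d)^d$ members \cite{Sauer,Shelah}. For $k$-free systems with $n=k^2$, both this lemma and \eqref{eq:HS} give $k^{O(k)}$, while Theorem~\ref{t:main} gives $(\log k)^{O(k)}$. The latter bound persists for $n\le\exp((\log k)^{O(1)})$. For $N=2^{\sqrt n}$ sets on $n$ points, the factor between the upper and lower bounds on the order of an unavoidable pattern falls from $\log n$ to $\log\log n$.

\paragraph{Learning theory.}
Up to constant factors in $k$, being $k$-free means that the star number \cite{HY} and the threshold dimension are at most $k$. These parameters arise in active and online learning. Haussler's theorem \cite{Haussler} bounds the logarithm of the $\eps$-packing number of such a class by $O(k\log(1/\eps))$ for small $\eps$. Corollary~\ref{c:main}(ii) improves this to $O(k\log\log(1/\eps))$.

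\subsection{Overview of the proof of the main result}

We describe the case $d=k$. As in \cite{HS}, we join subfamilies of $\cS$ which are constant on each other's selected points. The subfamilies are arranged in a tree, and each level of the tree costs a factor $e^{O(k)}$ in their size. In \cite{HS} each leaf supplies one point, so about $\log k$ levels are needed. Our leaves supply shattered sets of about $k/w^9$ points, so $O(\log w)$ levels suffice, provided that the number of usable points grows exponentially with the height.

The difficulty is that a point is usable only if the other branches take the right values there. A split into two branches doubles the number of points but typically spoils half of them. We therefore split into three ordered branches and count usable points for all four pairs $(\alpha,\beta)$ together. A point of the middle branch is usable for one pair. A point of an outer branch is usable for two pairs if the other two branches agree at it. So we gain if the two agreement probabilities have sum greater than $3/2$.

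If the values taken at a typical point are strongly biased, three independent branches achieve this. Otherwise we let the second and third branches separate later than the first, and couple the first two so that they tend to agree on the shattered set of the third. Such a coupling exists when the values on the shattered set are nearly independent. We arrange this by an entropy increment argument, which is where the size of the ground set enters.

\section{Preliminary results}

\subsection{Some notation and terminology}

All random variables take finitely many values. We write $H$, $I$ and $\KL$ for entropy, mutual information and relative entropy, and $\|\mu-\nu\|\in[0,1]$ for total variation distance. We use the chain rules, the data processing inequality, Pinsker's inequality $\|\mu-\nu\|^2\le\frac12\KL(\mu\|\nu)$, and the following case of the variational formula for relative entropy:
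\begin{equation}\label{eq:DV}
\theta\mu(F)\le\KL(\mu\|\nu)+e^\theta\nu(F)\qquad(\theta>0,\ F\text{ an event}).
\end{equation}
For laws $U,U'$ on words of length $D$, let $\bar d(U,U')$ be the minimum, over all couplings, of the expected proportion of positions at which the two words differ.

\subsection{Determining the value at a point}

The first step of the next proof is the usual leave-one-out argument for the star number; compare \cite{HY}.

\begin{lem}\label{l:clean}
Let $\cV$ be a non-empty $k$-free system and let $m\ge1$. There is a random set $Y\subseteq\Om$ with $|Y|\le m$ and the following property. Let $\ssa$ be uniform in $\cV$ and independent of $Y$. For every $\gm\in\Om$, the probability that some member of $\cV$ agrees with $\ssa$ on $Y$ but not at $\gm$ is at most $2k/m$.
\end{lem}

\begin{proof}
Fix $\ssa\in\cV$ and points $\gm_0,\dots,\gm_m$. Consider the indices $i$ for which some member agrees with $\ssa$ at every $\gm_j$ with $j\neq i$, but not at $\gm_i$. The corresponding points are distinct. Those at which $\ssa$ is $0$ carry a star, and the others carry a costar. So there are fewer than $2k$ such indices.

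By symmetry, if $\gm$ and the $m$ points forming $Y$ are drawn independently from any one distribution, the event in the statement has probability at most $2k/m$. Now apply the minimax theorem to the finite game in which one player chooses $Y$ and the other chooses $\gm$.
\end{proof}

\subsection{Monomials and squares}

For $M\subseteq\Om$ put $\chi_M(\ssa)=\prod_{\gm\in M}\ssa(\gm)$. These monomials span all real functions on $\cP(\Om)$. The next fact is familiar from algebraic proofs of the Sauer--Shelah lemma, such as \cite{Smolensky}.

\begin{lem}\label{l:poly}
If $\cV$ shatters no $s$-element subset of $M$, then $\chi_M$ agrees on $\cV$ with a linear combination of monomials of degree less than $s$.
\end{lem}

\begin{proof}
Let $F\subseteq M$ with $|F|\ge s$, and take $T\subseteq F$ of size $s$. Some function on $T$ is not the restriction of a member of $\cV$. The polynomial indicating this function vanishes on $\cV$, and equals $\pm\chi_T$ plus a combination of monomials on proper subsets of $T$. Multiplying by $\chi_{F\setminus T}$ expresses $\chi_F$ through proper subsets of $F$. Now use induction on $|F|$.
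\end{proof}

A \emph{square} is a pair $(\cV,\cM)$ of non-empty set systems with $|\cV|=|\cM|$ such that the matrix $(\chi_M(\ssa))_{\ssa\in\cV,M\in\cM}$ is invertible. Its \emph{size} is $|\cV|$.

\begin{lem}[Splitting a square]\label{l:split}
Given a square $(\cV,\cM)$ and a partition of either $\cV$ or $\cM$, there is a partition of the other such that corresponding parts form squares.
\end{lem}

\begin{proof}
The Laplace expansion of the determinant along the first part has a non-zero term. This gives two complementary non-zero minors. Repeat with the second minor.
\end{proof}

\subsection{A stabilization lemma}

The following increment argument is in the spirit of the decompositions into concentrated measures in \cite{Austin}.

\begin{lem}\label{l:stable}
Let $(\Xi,\Prob)$ be a finite probability space and let $\lambda>0$. Let $\nu_0$ and $\nu_\xi$ $(\xi\in\Xi)$ be probability measures on a finite set, with $\KL(\nu_\xi\|\nu_0)\le h$ for all $\xi$. For a law $Q$ on $\Xi$ write $\nu_Q=\sum_\xi Q(\xi)\nu_\xi$, and for an event $F$ write $\nu_F=\nu_{\Prob(\cdot\mid F)}$.

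Then $\Xi$ has a partition of entropy at most $\lambda h$ such that, for each part $F$ and each law $Q$ on $F$,
\[
\|\nu_Q-\nu_F\|^2\le\frac{2+\KL(Q\,\|\,\Prob(\cdot\mid F))}{\lambda}.
\]
\end{lem}

\begin{proof}
We may discard points of probability zero. Choose a partition $\Pi$ maximizing
\[
\sum_{F\in\Pi}\Prob(F)\KL(\nu_F\|\nu_0)-H(\Pi)/\lambda .
\]
The maximum is non-negative and the sum is at most $h$, so $H(\Pi)\le\lambda h$.

Fix a part $F$. From now on all probabilities are conditional on $F$. Let $F'\subseteq F$ have probability $p>0$. Splitting $F$ into $F'$ and its complement does not increase the displayed quantity. Since the entropy of $(p,1-p)$ is at most $p\log(e/p)$, we get $p\KL(\nu_{F'}\|\nu_F)\le p\log(e/p)/\lambda$. Therefore
\begin{equation}\label{eq:event}
\|\nu_{F'}-\nu_F\|^2\le\frac{\log(e/p)}{2\lambda}.
\end{equation}

Let $f$ be the density of $Q$, and put $g(u)=\Prob(f>u)$ for $u>0$. Then $g$ is a probability density and $Q=\int g(u)\Prob(\cdot\mid f>u)\,du$. Comparing $g$ with the probability density $(1+u)^{-2}$ gives
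\[
\int g\log\frac1g\le2\int g(u)\log(1+u)\,du\le2\,\E f\log(1+f)\le2\,\E f\log f+2.
\]
The result follows from \eqref{eq:event} and convexity.
\end{proof}

\section{A closer look at the target configurations}

\subsection{Recognizing a configuration}

\begin{lem}\label{l:recognize}
Let $\cV_1,\dots,\cV_r$ be non-empty subfamilies of $\cS$, and suppose that $\cV_i$ shatters $E_i$ for each $i$. Suppose also that, whenever $i<j$, all members of $\cV_j$ equal $\alpha$ on $E_i$ and all members of $\cV_i$ equal $\beta$ on $E_j$. Then the sets $E_i$ are pairwise disjoint, and $\cT_{\alpha\beta}(E_1,\dots,E_r)$ is a subprojection of $\cS$. If $\cS$ is $k$-free, then $\sum_i|E_i|<k$.
\end{lem}

\begin{proof}
At a point of $E_i$ the family $\cV_i$ is non-constant and every other $\cV_j$ is constant. This gives disjointness. The members of $\cV_i$ supply all functions in Definition~\ref{d:conf} for the index $i$.

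If there are at least $k$ points, list $k$ of them block by block. For each listed point there is a member equal to $\alpha$ at the earlier points and to $\beta$ at the later ones, with either prescribed value at the point itself. This gives a $k$-star if $\alpha=\beta=0$ and a $k$-costar if $\alpha=\beta=1$. Otherwise it gives a $k$-chain, after reversing the list if necessary.
\end{proof}

\subsection{Towers of subfamilies}

The families in Lemma~\ref{l:recognize} will be drawn from a random decreasing sequence of subfamilies.

\begin{dfn}
A \emph{tower} for $\cS$ of \emph{height} $L$ and \emph{width} $D$ consists of random variables
\[
P_1,A_1,P_2,A_2,\dots,P_L,A_L,
\]
each of which determines all its predecessors, together with a random tuple $X=(X_1,\dots,X_D)$ in $\Om^D$. The values of the $A_t$ are called \emph{cells}. Each cell $A$ is assigned a non-empty family $\cV(A)\subseteq\cS$, and we require $\cV(A_1)\supseteq\dots\supseteq\cV(A_L)$.
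\end{dfn}

Here $P_t$ is the information revealed just before the $t$-th cell is chosen. We let $A_0$ be constant, write $X_{<j}=(X_1,\dots,X_{j-1})$, and put $Z=(A_L,X)$.

For a cell $A$, let $A(\gm)$ be the common value of the members of $\cV(A)$ at $\gm$ if there is one, and let $A(\gm)=*$ otherwise. For a law $Q$ on cells, let $Q[\gm]$ be the law of $A(\gm)$ when $A$ has law $Q$. Finally, put
\[
\rho_t=\text{the law of $A_t$ given $P_t$},\qquad
\eps_t=\frac1D\sum_{j=1}^D\E\,\rho_t[X_j](*).
\]

\begin{dfn}
A tower is \emph{$\delta$-regular} if the following hold.
\begin{itemize}
\item[(SH)] With probability at least $1-\delta$, the points $X_j$ are distinct and form a set shattered by $\cV(A_L)$.
\item[(DET)] $\sum_{t=1}^L\eps_t\le\delta L$.
\item[(STAB)] Let $1\le t\le L$ and $2\le j\le D$, and let $\mu_{t,j}$ be the law of $X_j$ given $(P_t,X_{<j})$. For every random law $Q$ on cells, defined on any extension of the probability space,
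\[
\E\sum_\gm\mu_{t,j}(\gm)\,\|Q[\gm]-\rho_t[\gm]\|\le\delta\Bigl(1+\frac{\E\KL(Q\|\rho_t)}{D}\Bigr).
\]
\end{itemize}
\end{dfn}

Condition (DET) says that a resampled cell is usually constant at the selected points. Condition (STAB) says that $O(D)$ bits of information about a cell reveal little about its value at a freshly selected point.

\section{Proof of the main theorem}

We need two technical lemmas, which are proved in Section~\ref{s:tech}.

\begin{lem}[Existence of regular towers]\label{l:exist}
For each $\delta\in(0,1)$ there is $K$ with the following property. Let $\cS$ be a $k$-free system on $n$ points with VC-dimension at most $d$, where $1\le d\le k$. Suppose that $L$ is an integer and
\[
w\ge K,\qquad n\le de^w,\qquad L\ge K\log w,\qquad \log|\cS|\ge KLd\log(2k/d).
\]
Then $\cS$ has a $\delta$-regular tower of height $L$ and width at least $d/(2w^9)$.
\end{lem}

\begin{lem}[Correlated cells]\label{l:corr}
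Fix a level $t$ of a $\delta$-regular tower.
\begin{enumerate}
\item[(i)] Let $A'$ be a random cell, jointly distributed with $Z$, whose law given $P_t$ is $\rho_t$. If $I(A';Z\mid P_t)\le\iota D$, then for every $\theta\ge1$,
\[
\frac1D\sum_j\Prob(A'(X_j)=*)\le\frac\iota\theta+e^\theta\bigl(\eps_t+\delta(1+\iota)\bigr).
\]
\item[(ii)] Let $W$ be jointly distributed with $Z$. Let $\rho_t^W$ be the law of $A_t$ given $(P_t,W)$, and put $\pi=I(W;A_t\mid P_t)/D$. Let $U$ be the image of $\rho_t^W$ under $A\mapsto(A(X_1),\dots,A(X_D))$. Then
\[
\E\,\bar d\Bigl(U,\bigotimes_j\rho_t[X_j]\Bigr)\le\sqrt{2\pi}+\delta(3+\pi).
\]
\end{enumerate}
\end{lem}

\begin{prop}[Growing a configuration]\label{p:grow}
There are absolute constants $\delta,c>0$ and a positive integer $B$ with the following property. If a $k$-free system has a $\delta$-regular tower of height $L=BR$ and width $D$, where $R$ is a positive integer, then $k>\frac12De^{cR}$.
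\end{prop}

\begin{proof}
Call an error \emph{negligible} if it can be made smaller than any prescribed positive constant by taking $B$ large and $\delta$ small, uniformly in the tower and in $R$. Let $J$ be uniform in $\{1,\dots,D\}$ and independent of everything else.

\medskip\noindent\emph{Step 1: choosing levels.}
Put $r_t=\rho_t[X_J](1)$ and
\[
v=\frac1L\sum_{t=1}^L\E\,r_t(1-r_t).
\]
Divide the levels into $R$ consecutive intervals of length $B$. In each interval choose two levels $t,t'$, independently of the tower and of the other intervals, as follows.
\begin{itemize}
\item \emph{Case 1: $v\le1/10$.} Choose $t$ uniformly and put $t'=t$.
\item \emph{Case 2: $v>1/10$.} Choose a pair $t<t'$ uniformly.
\end{itemize}
All constructions below are made with these choices fixed. The \emph{mean} of a quantity attached to an interval is its average over the $R$ intervals and over the choices.

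In Case~2 we claim that
\begin{equation}\label{eq:gini}
\text{the mean of }\E|r_t-r_{t'}|\text{ is at most }\tfrac12-6v^2+1/B.
\end{equation}
Let $r,r'$ be independent $[0,1]$-valued variables with distribution function $F$. Then
\[
\E|r-r'|=\frac12-2\int_0^1\bigl(F(u)-\tfrac12\bigr)^2du,\qquad
\E\,r(1-r)=\int_0^1(2u-1)\bigl(F(u)-\tfrac12\bigr)\,du .
\]
By Cauchy--Schwarz, $\E|r-r'|\le\frac12-6(\E\,r(1-r))^2$. Apply this for fixed $(Z,J)$ to the empirical distribution of the $r_t$ in an interval. Requiring $t\ne t'$ adds at most $1/B$. Jensen's inequality now gives \eqref{eq:gini}.

\medskip\noindent\emph{Step 2: two auxiliary cells in each interval.}
We define $W_1,\dots,W_R$ in turn. Consider the $b$-th interval and write $W=(W_1,\dots,W_{b-1})$. For each level $s$ in this interval, let $\rho_s^W$, $\pi_s$ and $U_s$ be as in Lemma~\ref{l:corr}(ii), and put
\[
\eta_s=\E\,\bar d\Bigl(U_s,\bigotimes_j\rho_s[X_j]\Bigr).
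\]
We take $W_b=(C_1,C_2)$, where, given $(Z,W)$, the cells $C_1$ and $C_2$ have laws $\rho_t^W$ and $\rho_{t'}^W$. It remains to specify their joint law. Write
\[
a=\Prob\bigl(C_1(X_J)=C_2(X_J)\ne*\bigr).
\]

In Case~1, take $C_1$ and $C_2$ conditionally independent. Two independent samples from $\rho_t[X_J]$ have the same value in $\{0,1\}$ with probability at least $1-2r_t(1-r_t)-2\rho_t[X_J](*)$. Also $\E\|\rho_t^W[X_J]-\rho_t[X_J]\|\le\eta_t$. Hence
\begin{equation}\label{eq:a1}
a\ge1-2\,\E\,r_t(1-r_t)-2\eps_t-2\eta_t .
\end{equation}

In Case~2, fix $(Z,W)$. Couple $\bigotimes_j\rho_t[X_j]$ with $\bigotimes_j\rho_{t'}[X_j]$ maximally in each coordinate, and couple these product laws optimally with $U_t$ and $U_{t'}$ respectively. This produces words $u,u'$ with laws $U_t,U_{t'}$. Given the words, draw $C_1$ and $C_2$ independently from $\rho_t^W$ and $\rho_{t'}^W$, conditioned to have values $u$ and $u'$ on $X$. Then
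\begin{equation}\label{eq:a2}
a\ge1-\E|r_t-r_{t'}|-\eps_t-\eps_{t'}-\eta_t-\eta_{t'} .
\end{equation}
In both cases,
\begin{equation}\label{eq:cost}
I(C_1;C_2\mid Z,W)\le D\log3 .
\end{equation}

\medskip\noindent\emph{Step 3: the auxiliary cells reveal little about a typical level.}
Put $I_b=I(W_1,\dots,W_b;Z\mid A_{bB})$, so that $I_0=0$. With $W$ as above, the chain rule gives
\[
I_{b-1}\ge D\sum_{s=(b-1)B+1}^{bB}\pi_s+I(W;Z\mid A_{bB}).
\]
The law $\rho_t^W\otimes\rho_{t'}^W$ is determined by $(W,A_{bB})$. Comparing the law of $W_b$ given $(Z,W)$ with this product, we get
\[
I(W_b;Z\mid W,A_{bB})\le I(C_1;C_2\mid Z,W)\le D\log3.
\]
Thus $I_b\le I(W;Z\mid A_{bB})+D\log3$. Summing over $b$ gives $\sum_{s=1}^L\pi_s\le R\log3$.

The numbers $\pi_s$ in an interval depend only on the levels chosen in earlier intervals. So the mean of $\pi_t+\pi_{t'}$ is at most $3/B$. By (DET), the mean of $\eps_t+\eps_{t'}$ is at most $2\delta$. By Lemma~\ref{l:corr}(ii) and concavity, the mean of $\eta_t+\eta_{t'}$ is negligible.

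\medskip\noindent\emph{Step 4: a split into three.}
Put $G_b=(A_{bB},W_1,\dots,W_b)$ and $\cV(G_b)=\cV(A_{bB})$. Note that $G_b$ determines $G_{b-1}$. Define three \emph{children} of $G_{b-1}$, using fresh randomness:
\begin{itemize}
\item $G^1$ is drawn from the law of $G_b$ given $W$ and $A_t=C_1$;
\item $G^2$ is drawn from the law of $G_b$ given $W$ and $A_{t'}=C_2$;
\item $G^3=G_b$.
\end{itemize}
The pairs $(W,C_1)$ and $(W,C_2)$ have the laws of $(W,A_t)$ and $(W,A_{t'})$. Consequently, given $G_{b-1}$, each child has the conditional law of $G_b$.

For $i=1,2$, draw $Z^i$ from the law of $Z$ given $G_b=G^i$, and put $Z^3=Z$. Let $X^i$ be the tuple in $Z^i$. Each $Z^i$ is independent of the other two children given $G^i$.

Let $s_2$ be the probability that $\cV(G^1)$ and $\cV(G^3)$ are both constant at $X^2_J$. For $i=1,3$, let $s_i$ be the probability that the families of the other two children are constant at $X^i_J$ with the same value. We claim that, for suitable $B$ and $\delta$,
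\begin{equation}\label{eq:gain}
\text{the mean of }2s_1+s_2+2s_3\text{ is at least }4.1.
\end{equation}

The copy $Z^1$ has the same value of $P_t$ as $Z$, and $Z^2$ has the same value of $P_{t'}$ as $Z$. They are generated from $(W,C_1)$ and $(W,C_2)$ respectively. Moreover, $C_1$ is independent of $Z$ given $(P_t,W)$, and $C_2$ is independent of $Z$ given $(P_{t'},W)$. Data processing and \eqref{eq:cost} therefore give
\[
I(A_t;Z^1\mid P_t)\le\pi_tD,\qquad I(A_{t'};Z^2\mid P_{t'})\le\pi_{t'}D,
\]
\[
I(C_1;Z^2\mid P_t)\le I(C_1;W,Z,C_2\mid P_t)\le(\pi_t+\log3)D.
\]
Apply Lemma~\ref{l:corr}(i) to the copies $Z^1$ and $Z^2$ of the tower, choosing $\theta$ large and then $\delta$ small. It shows that
\[
\Prob(A_t(X^1_J)=*),\qquad\Prob(A_{t'}(X^2_J)=*),\qquad\Prob(C_1(X^2_J)=*)
\]
all have negligible mean. In particular $1-s_2$ has negligible mean. Also $s_3\ge a$.

In Case~1 the cells $C_1,C_2,A_t$ are independent and identically distributed given $(P_t,W)$, so $s_1\ge a$ by symmetry. By \eqref{eq:a1}, the mean in \eqref{eq:gain} is at least $5-8v\ge4.2$, up to a negligible error.

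In Case~2 both $\cV(G^2)$ and $\cV(G^3)$ lie in $\cV(A_t)$, because $t<t'$. Hence $1-s_1$ has negligible mean. By \eqref{eq:gini} and \eqref{eq:a2}, the mean in \eqref{eq:gain} is at least $4+12v^2\ge4.12$, up to a negligible error.

This proves the claim. Fix $B$ and $\delta\le10^{-3}$ for which \eqref{eq:gain} holds.

\medskip\noindent\emph{Step 5: a random tree.}
Put $p=1/400$. Grow an ordered labelled tree of depth $R$ from the root $G_0$. Given its label, a vertex at depth $b-1$ behaves independently of the rest of the tree. With probability $p$ it has three children, whose labels have the law of $(G^1,G^2,G^3)$ given $G_{b-1}$. Otherwise it has one child, whose label has the law of $G_b$ given $G_{b-1}$. At each leaf, draw a tuple from the law of $X$ given $G_R$. Call the leaf \emph{good} if the event in (SH) holds there.

Fix $\tau=(\alpha,\beta)$. A point \emph{passes} at a vertex if the families of all siblings to its right equal $\alpha$ at that point, and the families of all siblings to its left equal $\beta$ there. At each good leaf, keep the points of its tuple which pass at every vertex on the path from the root. Let $N^\tau$ be the total number of points kept. The good leaves, taken from left to right, satisfy the hypotheses of Lemma~\ref{l:recognize}. Hence $N^\tau<k$.

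For a value $g$ of $G_b$ and a point $\gm$, put
\[
f_b^\tau(g,\gm)=\sum_{i=1}^3\Prob(\gm\text{ passes at the $i$-th of three children}\mid G^i=g)\in[0,3].
\]
As in the many-to-one formula for branching processes, we have
\begin{equation}\label{eq:many}
\E N^\tau=D\,\E\Bigl[\mathbf 1_{\rm good}\prod_{b=1}^R\bigl(1-p+pf_b^\tau(G_b,X_J)\bigr)\Bigr].
\end{equation}
To check this, address a leaf by a word in $\{0,1,2,3\}^R$, where $0$ denotes an only child. An address with $z$ zeros is present with probability $(1-p)^zp^{R-z}$. Given that it is present, the labels on its path and its tuple are distributed as $(G_0,\dots,G_R,X)$. Given these in turn, the sets of siblings at different depths are independent, and each has its conditional law given the label on the path at that depth. Summing over addresses gives \eqref{eq:many}.

At the first or third child, a point passes for two values of $\tau$ if the two siblings have the same constant value there. At the second child, it passes for one value of $\tau$ if both siblings are constant there. Therefore
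\[
\sum_\tau\E f_b^\tau(G_b,X_J)=2s_1+s_2+2s_3.
\]
Now choose $\tau$ uniformly, and include $\tau$ and the choice of levels in the expectation. By \eqref{eq:gain}, the variable $\bar f=R^{-1}\sum_bf_b^\tau(G_b,X_J)$ has expectation at least $1.025$. Since $0\le\bar f\le3$, condition (SH) gives $\E[\bar f\mid{\rm good}]\ge1.02$. For $0\le f\le3$ we have $\log(1-p+pf)\ge p(f-1)-4p^2$. Jensen's inequality in \eqref{eq:many} yields
\[
k>\E N^\tau\ge(1-\delta)D\exp\bigl((0.02p-4p^2)R\bigr)\ge\tfrac12De^{R/40000}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\delta,c,B$ from Proposition~\ref{p:grow} and the corresponding $K$ from Lemma~\ref{l:exist}. We have $n\le de^w$. Replacing $w$ by $\max(w,K)$ changes only the constant in \eqref{eq:refined}. Choose an integer $R=O(\log(kw/d))$ with
\[
BR\ge K\log w\qquad\text{and}\qquad e^{cR}\ge4kw^9/d.
\]
If $\log|\cS|\ge KBRd\log(2k/d)$, then Lemma~\ref{l:exist} gives a $\delta$-regular tower of height $BR$ and width $D\ge d/(2w^9)$. Proposition~\ref{p:grow} then gives $k>\frac12De^{cR}\ge k$, a contradiction. This proves \eqref{eq:refined}, and hence \eqref{eq:main}.
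\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
The hypotheses pass to subfamilies, so we may assume that $2\le N=|\cS|<\infty$.

(i) Restrict $\cS$ to a set containing one point separating each pair of members. Then $n\le N^2$, so $\log N\le Ck\log(3+2\log N)$. Hence $\log N=O(k\log k)$.

(ii) With positive probability, $\lceil2\eps^{-1}\log N\rceil$ independent random points separate all pairs of members. So $x=(\log N)/k$ satisfies $x\le C\log(2+\log(2+2x/\eps))$. Hence $x=O(\log(2+\log(1/\eps)))$.

(iii) Identify points which lie in the same members. The dual system is $k$-free, since each of the three patterns is its own transpose up to reordering. Thus \eqref{eq:HS} gives $\log n=O(d^*\log3k)$, and we apply \eqref{eq:main}.
\end{proof}

\section{Proofs of the technical lemmas}\label{s:tech}

\begin{proof}[Proof of Lemma~\ref{l:exist} (existence of regular towers)]
We take $K\ge100/\delta$ and enlarge it as needed. Put
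\[
m=\lceil16k/\delta\rceil,\qquad\Lambda=2d+d\log(em/d).
\]
By the Sauer--Shelah lemma, $\cS$ has at most $(em/d)^d$ traces on any set of at most $m$ points. Since $\Lambda=O_\delta(d\log(2k/d))$, for large $K$ we have
\begin{equation}\label{eq:large}
\frac{|\cS|}{d+1}\,e^{-2L\Lambda/\delta}\ge\frac2\delta\,e^{3d}.
\end{equation}
In particular $n\ge d$.

\medskip\noindent\emph{The case $d<2w^9$.}
Here width $1$ suffices, and (STAB) is vacuous. Choose $\ssa\in\cS$ uniformly and put $\cV(A_0)=\cS$. Let $P_t=A_{t-1}$, and draw $Y$ for $\cV(A_{t-1})$ as in Lemma~\ref{l:clean}. Let $A_t$ record $P_t$, $Y$ and $\ssa|_Y$, and let $\cV(A_t)$ consist of the members of $\cV(A_{t-1})$ which agree with $\ssa$ on $Y$. Then $\rho_t[\gm](*)\le\delta/8$ for every $\gm$, which gives (DET).

The expected decrease of $\log|\cV(A_t)|$ at each level is at most $\Lambda$. By Markov's inequality and \eqref{eq:large}, $|\cV(A_L)|\ge2$ with probability at least $1-\delta/2$. In that event let $X_1$ be a point where $\cV(A_L)$ is not constant, and otherwise let it be any point. This gives (SH).

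\medskip\noindent\emph{The construction when $d\ge2w^9$.}
Put
\[
d'=\lfloor d/w\rfloor,\qquad\lambda=d/w,\qquad\lambda'=d/w^5,\qquad D=\lfloor d/w^9\rfloor\ge2.
\]
We have $n/d'\le2we^w\le e^{2w}$. So the number of monomials of degree less than $d'$ is at most $(en/d')^{d'}\le e^{3d}$.

By Lemma~\ref{l:poly}, the monomials of degree at most $d$ span the functions on $\cS$. Choose a basis among them, and split the resulting square according to degree. The largest piece has size at least $|\cS|/(d+1)>e^{3d}$, so its monomials have a common degree between $d'$ and $d$. This piece is the square of $A_0$. Let $M$ be a uniformly random index of one of its monomials, and let $\nu_M$ be the uniform measure on $M$. The relative entropy of $\nu_M$ with respect to the uniform measure on $\Om$ is at most $2w$.

Each cell $A_t$ will carry a square $(\cV(A_t),\cM(A_t))$ such that, given $A_t$, the set $M$ is uniform in $\cM(A_t)$. We pass from $A_{t-1}$ to $A_t$ as follows.

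\begin{enumerate}
\item[(a)] Apply Lemma~\ref{l:stable}, with parameter $\lambda$, to the measures $\nu_M$ indexed by $\cM(A_{t-1})$. The partition has entropy at most $2\lambda w=2d$. Split the square accordingly, and let $(\cV',\cM')$ be the piece with $M\in\cM'$. Let $O_t$ record $A_{t-1}$ and this piece, and put $\mu=\E[\nu_M\mid O_t]$.

\item[(b)] Draw $Y$ for $\cV'$ as in Lemma~\ref{l:clean}, independently of $M$ given $O_t$. Partition $\cV'$ by traces on $Y$, and split $(\cV',\cM')$ accordingly, by a rule depending only on $O_t$ and $Y$. Let $A_t$ record $O_t$, $Y$ and the piece containing $M$. This piece is the square of $A_t$.

\item[(c)] Given $O_t$, attach to each possible cell $A$ the law of $(\gm,A(\gm))$, where $\gm$ has law $\mu$. Its relative entropy with respect to the product of $\mu$ and the uniform law on $\{0,1,*\}$ is $\log3<2$. Apply Lemma~\ref{l:stable}, with parameter $\lambda'$, to these measures and the law of $A_t$ given $O_t$. Let $P_t$ record $O_t$ and the part containing $A_t$.
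\end{enumerate}

The two sides of a square have equal size, so the piece in (b) has the same law as the piece containing a uniform member of $\cV'$. Thus
\begin{equation}\label{eq:oblivious}
\Prob(A_t(\gm)=*\mid O_t)\le\delta/8\qquad\text{for every fixed }\gm\in\Om.
\end{equation}
By (c) we have $H(P_t\mid O_t)\le2\lambda'$, and every law $Q$ on cells satisfies
\begin{equation}\label{eq:rows}
\sum_\gm\mu(\gm)\|Q[\gm]-\rho_t[\gm]\|\le\sqrt{\frac{2+\KL(Q\|\rho_t)}{\lambda'}} .
\end{equation}

Finally, choose a $d'$-element set $M'\subseteq M$ as a function of $(A_L,M)$, taking it to be shattered by $\cV(A_L)$ if possible. Sample $X_1,\dots,X_D$ uniformly from $M'$ without replacement. Given $(A_L,M,X_{<j})$, the point $X_j$ is uniform on a subset of $M$ with at least $d/(4w)$ elements. Hence
\begin{equation}\label{eq:density}
\Prob(X_j=\gm\mid A_L,M,X_{<j})\le\min\bigl\{4w\,\nu_M(\gm),\ e^{2w}/n\bigr\}.
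\end{equation}

\medskip\noindent\emph{Proof of (SH).}
At each level, the logarithm of the size of the square decreases by at most $\Lambda$ in expectation. By Markov's inequality and \eqref{eq:large}, the final square has size at least $(2/\delta)e^{3d}$ with probability at least $1-\delta/2$. Its monomials are linearly independent on $\cV(A_L)$. So, by Lemma~\ref{l:poly}, at most $e^{3d}$ members of $\cM(A_L)$ have no $d'$-element subset shattered by $\cV(A_L)$. Since $M$ is uniform in $\cM(A_L)$, condition (SH) follows.

\medskip\noindent\emph{Proof of (STAB).}
For $1\le j\le D$ put $\tilde\mu_j=\E[\nu_M\mid P_t,X_{<j}]$. The second bound in \eqref{eq:density} gives $I(M;X_{<j}\mid P_t)\le2wD$, by comparison with the uniform law on $\Om^{j-1}$. Hence
\[
I(M;P_t,X_{<j}\mid O_t)\le2\lambda'+2wD.
\]
Apply the conclusion of Lemma~\ref{l:stable} in (a) to the law of $M$ given $(P_t,X_{<j})$. By Jensen's inequality,
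\begin{equation}\label{eq:cols}
\E\|\tilde\mu_j-\mu\|\le\sqrt{\frac{2+2\lambda'+2wD}{\lambda}}\le\sqrt{\frac{6\lambda'}{\lambda}}\le\frac3{w^2}.
\end{equation}
The first bound in \eqref{eq:density} gives $\mu_{t,j}\le4w\tilde\mu_j$. We also have $\lambda'\ge Dw^4$ and $D\ge2$. By \eqref{eq:rows} and \eqref{eq:cols}, the left side of (STAB) is therefore at most
\[
4w\Biggl(\frac3{w^2}+\sqrt{\frac{2+\E\KL(Q\|\rho_t)}{\lambda'}}\Biggr)\le\frac{16}w\Bigl(1+\frac{\E\KL(Q\|\rho_t)}D\Bigr).
\]
This proves (STAB), as $w\ge100/\delta$.

\medskip\noindent\emph{Proof of (DET).}
We first consider a uniform point $\xi$ of $M$, independent of everything else given $M$. For points $\gm$ in the support of $\mu$, put
\[
u_t(\gm)=\rho_t[\gm](*),\qquad
e_t(\gm)=\bigl\|\Prob(P_t\in\cdot\mid O_t,\xi=\gm)-\Prob(P_t\in\cdot\mid O_t)\bigr\|.
\]
The laws of $\xi$ given $O_t$ and given $P_t$ are $\mu$ and $\tilde\mu_1$. So \eqref{eq:cols} gives
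\[
\E\,e_t(\xi)=\E\|\tilde\mu_1-\mu\|\le3/w^2.
\]
By \eqref{eq:oblivious}, $\E[u_t(\xi)\mid O_t,\xi]\le\delta/8+e_t(\xi)$. Conditioning successively on $(O_t,\xi)$ for $t=L,\dots,1$ shows that $\E\,\Phi(\xi)\le1$, where
\[
\Phi(\gm)=\prod_{t=1}^L\frac{1+u_t(\gm)}{1+\delta/8+e_t(\gm)}.
\]

By \eqref{eq:density}, the law of $(A_L,X_j)$ is at most $4w$ times the law of $(A_L,\xi)$. Hence $\E\,e_t(X_j)\le12/w$ and $\E\,\Phi(X_j)\le4w$. Jensen's inequality gives $\E\log\Phi(X_j)\le\log4w$. Since $u\le2\log(1+u)$ on $[0,1]$, we obtain
\[
\frac1L\sum_{t=1}^L\E\,u_t(X_j)\le2\Bigl(\frac\delta8+\frac{12}w+\frac{\log4w}L\Bigr)\le\delta,
\]
using $w\ge K$ and $L\ge K\log w$. Averaging over $j$ proves (DET).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:corr} (correlated cells)]
In both parts there will be a random cell $A'$. By \emph{resampling $X_j$} we mean replacing it with a sample from its law given $(P_t,X_{<j})$, drawn conditionally independently of $A'$. The relative entropy of the true law of $(P_t,X_{<j},X_j,A')$ with respect to the resampled law is
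\[
i_j=I(A';X_j\mid P_t,X_{<j}),\qquad\text{and}\qquad\sum_ji_j\le I(A';Z\mid P_t).
\]

(i) Let $Q_j$ be the law of $A'$ given $(P_t,X_{<j})$. Then $Q_1=\rho_t$, and $\E\KL(Q_j\|\rho_t)\le\iota D$ for all $j$. By (STAB), the probability that $A'(X_j)=*$ after resampling is at most
\[
\E\,\rho_t[X_j](*)+\delta(1+\iota).
\]
Apply \eqref{eq:DV}, divide by $\theta$, and average over $j$.

(ii) Given $(Z,W)$, draw $A'$ from $\rho_t^W$. Then $I(A';Z\mid P_t)\le I(A';W\mid P_t)=\pi D$. Let $U_0$ be the image of $\rho_t$ under the map defining $U$. By data processing, $\E\KL(U\|U_0)\le\pi D$.

Let $Q_j$ and $Q_j^W$ be the laws $\rho_t$ and $\rho_t^W$ conditioned on the set of cells which have the same values as $A'$ at $X_1,\dots,X_{j-1}$. Coupling one coordinate at a time, as in Marton's argument \cite{Marton}, gives
\[
\E\,\bar d\Bigl(U,\bigotimes_j\rho_t[X_j]\Bigr)\le
\frac1D\sum_j\E\|Q_j^W[X_j]-Q_j[X_j]\|+\frac1D\sum_j\E\|Q_j[X_j]-\rho_t[X_j]\| .
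\]
The chain rule gives $\sum_j\E\KL(Q_j^W[X_j]\,\|\,Q_j[X_j])=\E\KL(U\|U_0)$. So the first average is at most $\sqrt{\pi/2}$, by Pinsker's inequality and concavity.

In the second average, $Q_j$ is a function of $(P_t,X_{<j},A')$. Resampling $X_j$ changes the $j$-th expectation by at most $\sqrt{i_j/2}$, and these changes have average at most $\sqrt{\pi/2}$. It remains to bound the resampled expectations. The first is zero, since $Q_1=\rho_t$. For the others, note that
\[
\KL(Q_j\|\rho_t)\le-\log U_0\bigl(A'(X_1),\dots,A'(X_D)\bigr).
\]
The right side has expectation $\E[H(U)+\KL(U\|U_0)]\le D\log3+\pi D$. By (STAB), each resampled expectation is at most $\delta(3+\pi)$. Adding the three contributions proves (ii).
\end{proof}

\end{document}
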